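# A necessary and sufficient stability condition for implicit–explicit BDF methods, with maximum norm error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akrivis and Li proved optimal maximum norm error estimates for implicit–explicit BDF methods, provided that the highest-order part of the explicit term is smaller than an unquantified constant. We replace this hypothesis by a condition that is necessary and sufficient for stability, in arbitrary Banach spaces and for all orders $k\le6$. For parabolic systems the condition is algebraic. For a real scalar equation it says that a quotient of principal symbols lies in an explicit interval. The error estimates extend to fully nonlinear equations.

## 1. Introduction

Consider the parabolic problem $u'+A(t)u=B(t,u)$ on $[0,T]$. Let $1\le k\le6$, $\tau=T/N$, $t_n=n\tau$, and
$$\delta(\zeta)=\sum_{l=1}^k\frac{(1-\zeta)^l}{l},\qquad \eta(\zeta)=1-(1-\zeta)^k .$$
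Let $S$ be the backward shift, which lowers the time index in everything to its right. The implicit–explicit $k$-step BDF method is
$$\tau^{-1}\delta(S)u_n+A(t_n)u_n=\eta(S)B(t_n,u_n),\qquad k\le n\le N. \tag{1}$$
The right side is explicit because $\eta(0)=0$.

Write $\mathbb D^*=\{|\zeta|\le1,\ \zeta\ne1\}$. We use two standard facts [HW]. The polynomial $\delta(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$. Also $|\arg\delta|\le\pi-\vartheta_k$ on $\mathbb D^*$, where $\vartheta_k$ is the stability angle of the BDF method.

### Previous results

*Maximum norm theory.* Akrivis and Li [AL, Propositions 5.1 and 6.1] proved stability and $O(\tau^k)$ maximum norm errors for (1), building on [KLL, ALL]. They assume discrete maximal regularity of the frozen operators, bounded variation of $A$, and an angle condition. They also assume that the highest-order Lipschitz constant $\tilde\lambda$ of $B$ is sufficiently small, and they point out that they cannot quantify this. I know of no later maximum norm result that removes this restriction.

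*Hilbert space theory.* For self-adjoint $A$, the best threshold for the Lipschitz constant in the energy norm is $1/(2^k-1)$ [ACM]. Non-self-adjoint versions are in [A, AK]. These conditions are sharp, or nearly so, for classes of problems, but they are not necessary for a given problem. They also require Lipschitz continuity on an energy-norm neighbourhood of $u$, which excludes general gradient nonlinearities.

*Large explicit terms.* For linear autonomous systems with self-adjoint implicit part, [RSSZ] gives separate sufficient and necessary conditions. It describes the scalar stability region for $k\le5$, using a numerical observation that fails for $k=6$. Chow and Ruuth [CR] compute the real scalar intervals for $k\le4$ and apply them pointwise, as a heuristic, to nonlinear equations. Wu and Shu [WS1, WS2] prove energy stability for diffusion equations with an energy potential, and $L^2$ stability for filtered Runge–Kutta methods.

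### What is new

1. We characterize discrete maximal regularity of the linearized scheme in any Banach space (Theorem 1). No smallness, commutativity, UMD property or $R$-boundedness is assumed.
2. We obtain the conclusions of [AL] under this condition and show that it is necessary for nonlinear stability (Theorem 2). The assumptions on time regularity and starting values are also weaker.
3. For Dirichlet problems of order $2m$, the condition is a frozen-coefficient condition. It gives optimal maximum norm convergence for quasilinear and fully nonlinear systems (Theorem 3).
4. We evaluate it for real scalar equations, including $k=6$ (Theorem 4), and find the best threshold for the gradient nonlinearity of [AL] (Theorem 5).

The paper concerns time discretization with constant steps. Constants $C$ never depend on $\tau$ or on the time index.

## 2. Results

### 2.1 The linear scheme

Let $D\hookrightarrow X$ be Banach spaces and let $1<p<\infty$. Real spaces are complexified when complex parameters occur. Sequences vanish at negative indices. Put $\partial=(1-S)/\tau$ and
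$$\|v\|_{X,n}=\Big(\tau\sum_{j=0}^n\|v_j\|_X^p\Big)^{1/p},\qquad \|v\|_{E,n}=\|\partial v\|_{X,n}+\|v\|_{D,n}.$$

Let $A,K:[0,T]\to\mathcal L(D,X)$ have one-sided limits everywhere. This covers both continuous functions and functions of bounded variation. Later, $K$ will be the linearization of $B$ or its principal part. Define
$$\mathcal Pv_n=\tau^{-1}\delta(S)v_n+A(t_n)v_n-\eta(S)K(t_n)v_n .$$
We call $\mathcal P$ **stable** if there is $C_0$ such that, for all small $\tau$ and all $k\le n\le N$, the operator $\delta(0)/\tau+A(t_n):D\to X$ is bijective and
$$\|v\|_{E,n}\le C_0\|\mathcal Pv\|_{X,n}\qquad\text{whenever }v_0=\dots=v_{k-1}=0. \tag{2}$$

An operator $Q\in\mathcal L(D,X)$ has the **resolvent bound** on a cone $\Lambda\subset\mathbb C$ if, for all sufficiently large $\lambda\in\Lambda$, the operator $\lambda+Q$ is bijective and
$$|\lambda|\,\|\varphi\|_X+\|\varphi\|_D\le C\|(\lambda+Q)\varphi\|_X\qquad(\varphi\in D). \tag{3}$$
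A pair $(A,K)\in\mathcal L(D,X)^2$ is **admissible** if it satisfies two conditions.

**(MR)** The operator $L=A-K$ has maximal $L^p$-regularity. That is, it has the resolvent bound on $\{\operatorname{Re}\lambda\ge0\}$, so that $-L$ generates an analytic semigroup in the sense of [L], and the solution of $w'+Lw=f$, $w(0)=0$, satisfies
$$\|w'\|_{L^p(X)}+\|w\|_{L^p(D)}\le C\|f\|_{L^p(X)}$$
on one, equivalently every, bounded interval.

**(R)** For each $\zeta\in\mathbb D^*$, the operator $A-\eta(\zeta)K$ has the resolvent bound on the ray $(0,\infty)\,\delta(\zeta)$.

Condition (MR) concerns only the differential equation. In (R), no uniformity in $\zeta$ is required.

**Theorem 1.** *If every pair in the closure of $\{(A(t),K(t)):0\le t\le T\}$ is admissible, then $\mathcal P$ is stable. If $A$ and $K$ are continuous, the converse also holds.*

Already for $K=0$, this replaces the $R$-boundedness in a large sector required in [KLL] by an ordinary resolvent bound.

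### 2.2 The nonlinear scheme

Let $D\hookrightarrow W\hookrightarrow X$. We keep assumption (A5) of [AL].

**(W)** For every $\epsilon>0$, $\|\varphi\|_W\le\epsilon\|\varphi\|_D+C_\epsilon\|\varphi\|_X$. If $w(0)=0$, then $\|w\|_{L^\infty(0,T;W)}\le C(\|w'\|_{L^p(0,T;X)}+\|w\|_{L^p(0,T;D)})$.

Our assumption on $B$ near the exact solution $u$ is the following.

**(B)** For $\varphi\in D$ with $\|\varphi\|_W\le r_0$, the remainder $R(t,\varphi)=B(t,u(t)+\varphi)-B(t,u(t))-K(t)\varphi$ satisfies
$$\|R(t,\varphi)\|_X\le\big(\tilde\lambda+\varpi(\|\varphi\|_W)\big)\|\varphi\|_D+C_1\|\varphi\|_W ,$$
where $\varpi$ is nondecreasing and $\varpi(0+)=0$.

For quasilinear equations, (B) will hold with $\tilde\lambda=0$ however large $B$ is.

The error equation with defects $f_n$, where $f_n=0$ for $n<k$, is
$$\mathcal Pe_n=f_n+\eta(S)R(t_n,e_n),\qquad k\le n\le N. \tag{4}$$
Split the starting errors in any way as $e_i=e_i'+e_i''$, and put
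$$\varepsilon_{\rm st}=\max_{i<k}\Big\{\|e_i'\|_D+\tau^{1/p}\big(\tau^{-1}\|e_i''\|_X+\|e_i''\|_D\big)\Big\},\qquad \varepsilon=\varepsilon_{\rm st}+\|f\|_{X,N}.$$

**Theorem 2.** *Assume (W) and (B).*

*(a) Let $\mathcal P$ be stable and $\tilde\lambda\le\lambda_0:=1/(6(2^k-1)C_0)$. If $\tau$ and $\varepsilon$ are below fixed positive constants, then (4) has a solution, and*
$$\max_n\|e_n\|_W+\|e\|_{D,N}\le C\varepsilon .$$
*If all $e_i'$ vanish, then also $\|e\|_{E,N}\le C\varepsilon$.*

*(b) Suppose in addition that $u\in W^{k+1,p}(0,T;X)$, $B(\cdot,u(\cdot))\in W^{k,p}(0,T;X)$ and $\varepsilon_{\rm st}\le C\tau^k$. Then, for small $\tau$, the errors $e_n=u_n-u(t_n)$ of (1) satisfy*
$$\max_n\|e_n\|_W+\|e\|_{D,N}\le C\tau^k. \tag{5}$$

*(c) Conversely, let $\tilde\lambda=0$. Suppose that for small $\tau$ the operators $\delta(0)/\tau+A(t_n)$ are bijective, and that $\|e\|_{E,N}\le C\|f\|_{X,N}$ for zero starting errors and all small $f$. Then $\mathcal P$ is stable.*

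The theorem of [AL] is the case $K=0$, $e_i'=0$. Their Lipschitz condition gives (B). Their other hypotheses make the frozen schemes uniformly stable. This property passes to limits in $\mathcal L(D,X)$, so Theorem 1 gives admissibility and then stability of $\mathcal P$.

The choice $e_i''=0$ shows that starting errors $O(\tau^k)$ in $D$ suffice. In [AL], accuracy $O(\tau^{k+1-1/p})$ in $X$ is required.

### 2.3 Differential equations

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain. We consider $\mathbb R^M$-valued functions; one complex equation corresponds to $M=2$. Take $p,q\in(1,\infty)$ with $2m/p+d/q<1$, and
$$X=L^q(\Omega),\qquad D=W^{2m,q}(\Omega)\cap W_0^{m,q}(\Omega),\qquad W=C^{2m-1}(\bar\Omega).$$
Let $A(t)$ and $K(t)$ be differential operators of order at most $2m$, with coefficients continuous on $[0,T]\times\bar\Omega$.

For $Q=\sum Q_\alpha\partial_x^\alpha$, write $Q^0(x,\xi)=\sum_{|\alpha|=2m}Q_\alpha(x)(i\xi)^\alpha$. Given $\lambda\ne0$, we call $Q$ **elliptic in direction $\lambda$** if the following hold.

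**(E1)** $\det(s\lambda+Q^0(x,\xi))\ne0$ for $x\in\bar\Omega$, $\xi\in\mathbb R^d\setminus\{0\}$ and $s\ge0$.

**(E2)** Let $x\in\partial\Omega$ have inner normal $\nu$, and let $\xi'\perp\nu$, $s\ge0$, $(s,\xi')\ne0$. Then the problem
$$\big(s\lambda+Q^0(x,\xi'-i\nu\partial_y)\big)v=0\quad(y>0),\qquad v(0)=\dots=v^{(m-1)}(0)=0,$$
has no nonzero decaying solution.

The problem is **parabolic** if each $L(t)=A(t)-K(t)$ is elliptic in all directions with $\operatorname{Re}\lambda\ge0$. The stability condition is

**(N)** For all $t\in[0,T]$ and $\zeta\in\mathbb D^*$, the operator $A(t)-\eta(\zeta)K(t)$ is elliptic in direction $\delta(\zeta)$.

**Theorem 3.** *(a) If $\mathcal P$ is stable, then (N) holds. If the problem is parabolic and (N) holds, then $\mathcal P$ is stable. For $M=1$, (E2) follows from (E1).*

*(b) (Quasilinear systems.) Let $Jv=(\partial_x^\alpha v)_{|\alpha|<2m}$ and*
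$$B(t,v)=\sum_{|\alpha|=2m}b_\alpha(t,x,Jv)\,\partial_x^\alpha v+b_0(t,x,Jv),$$
*with $b_\alpha,b_0$ continuous and locally Lipschitz in the last argument, uniformly in $(t,x)$. Let $u\in C([0,T];D)$ and $K(t)=\sum_{|\alpha|=2m} b_\alpha(t,x,Ju)\partial_x^\alpha$, and assume parabolicity. Then the nonlinear stability of Theorem 2(a) holds if and only if (N) holds. In that case (5) holds under the assumptions of Theorem 2(b).*

*(c) (Fully nonlinear systems.) Let $B(t,v)=F(t,x,(\partial_x^\alpha v)_{|\alpha|\le2m})$. Let $u$ and the coefficients of $A$ be smooth on $[0,T]\times\bar\Omega$, and let $F$ be smooth near the values its arguments take on $u$. Let $K(t)$ be the linearization of $B(t,\cdot)$ at $u(t)$. Assume parabolicity and (N). Let the starting errors lie in $D$ and be $O(\tau^k)$ in $C^{2m+\sigma}(\bar\Omega)$ for some $\sigma\in(0,1)$. Then (1) is well defined for small $\tau$ and satisfies (5). Moreover, for every $\epsilon>0$,*
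$$\max_n\|e_n\|_{C^{2m}(\bar\Omega)}=O(\tau^{k-\epsilon}).$$

### 2.4 Explicit conditions

Put $\mu_1=\mu_2=0$, $\mu_k=(2\cos(\pi/k))^k$ for $k=3,4,5$, and
$$\mu_6=\max_{1\le r\le3}\frac{r^3(137r^2-260r+60)}{10r^5-28r^4+9r^3+2r^2+10r+60}\approx36.04 .$$

**Theorem 4.** *Let $M=1$, and let $A^0>0$ and $L^0>0$ for $\xi\neq0$. Then $\mathcal P$ is stable if and only if*
$$\frac{\mu_k}{1+\mu_k}<\rho(t,x,\xi):=\frac{L^0(t,x,\xi)}{A^0(t,x,\xi)}<\frac{2^k}{2^k-1}$$
*for all $t\in[0,T]$, $x\in\bar\Omega$ and $\xi\ne0$.*

*If $k\le5$ and $\rho$ takes a value outside the closed interval, then the best constant in (2) is at least $ce^{c/\tau}$ for some $c>0$ and all small $\tau$. For $k=6$ the same holds if $\rho$ takes a value outside $[27/28,\,64/63]$.*

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| lower end | $0$ | $0$ | $1/2$ | $4/5$ | $\approx0.9173$ | $\approx0.9730$ |
| upper end | $2$ | $4/3$ | $8/7$ | $16/15$ | $32/31$ | $64/63$ |

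For comparison, the norm condition of [ACM] corresponds to $|1-\rho|<1/(2^k-1)$.

As an example, take mean curvature flow of a graph with $A=-\beta\Delta$. The two-step method is stable exactly when $\beta>3/4$. The three-step method is stable exactly when $7/8<\beta<2/(1+\max|\nabla u|^2)$.

Finally, consider the complex Dirichlet problem (II) of [AL],
$$u_t-\nabla\cdot(c\nabla u)=f(u,\nabla u,x,t)+\nabla\cdot g(u,\nabla u,x,t).$$
Here $c(x,t)\neq0$ is smooth and satisfies their angle condition $|\arg c|<\vartheta_k$. Assume that $f$ and the first derivatives of $g$ are locally Lipschitz. Let $G(x,t):\mathbb C^d\to\mathbb C^d$ be the real-linear derivative of $g$ with respect to $\nabla u$ along the solution, and let $|G|$ be its Euclidean operator norm. Define
$$\kappa_k(c)=\inf\Big\{\frac{|s\delta(\zeta)+c|}{|\eta(\zeta)|}:\ s\ge0,\ \zeta\in\mathbb D^*,\ \eta(\zeta)\ne0\Big\}\ \ge\ \frac{|c|\sin(\vartheta_k-|\arg c|)}{2^k-1}.$$
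The inequality follows from $|\arg\delta|\le\pi-\vartheta_k$ and $|\eta|\le2^k-1$. Quotients of this kind are familiar from the Hilbert space theory [ACM, AK].

**Theorem 5.** *If $|G(x,t)|<\kappa_k(c(x,t))$ on $\bar\Omega\times[0,T]$, then the problem is parabolic and (N) holds, so Theorem 3(b) applies. For every constant $c$ and every $\kappa'>\kappa_k(c)$, there is a linear $g$ with $|G|<\kappa'$ for which the scheme is not stable.*

The constant $\tilde\lambda$ that [AL] define for this problem dominates $|G|$. Their smallness assumption can therefore be replaced by $\tilde\lambda<\inf_{x,t}\kappa_k(c(x,t))$, independently of $p$ and $q$.

## 3. Proof of Theorem 1

We average a solution of the continuous problem and correct the result by a summable convolution. Comparisons of discrete and continuous maximal regularity for one-step recursions appear in [KP]. Step 4 is a discrete form of the usual freezing argument [PS].

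### Sufficiency

First let $(A,K)$ be a fixed admissible pair, and put
$$P_\tau(\zeta)=\tau^{-1}\delta(\zeta)+A-\eta(\zeta)K=\tau^{-1}\delta(\zeta)+L+(1-\zeta)^kK .$$

**Step 1: a uniform bound.** We claim that there are $\omega,C>0$ such that, for small $\tau$, the operator $P_\tau(\zeta)$ is bijective and
$$\frac{|1-\zeta|}{\tau}\|\varphi\|_X+\|\varphi\|_D\le C\|P_\tau(\zeta)\varphi\|_X\qquad\text{if }|\zeta|\le1,\ |1-\zeta|\ge\omega\tau . \tag{6}$$

By a Neumann series, $L$ has the resolvent bound on a sector $|\arg\lambda|\le\pi/2+\theta$ with $\theta>0$. We have $\operatorname{Re}(1-\zeta)\ge0$ and $\delta(\zeta)=(1-\zeta)(1+O(|1-\zeta|))$. So $\delta(\zeta)/\tau$ lies in this sector when $|1-\zeta|\le\epsilon$ and $\epsilon$ is small. Decreasing $\epsilon$, we absorb the term $(1-\zeta)^kK$. This proves (6) for $\omega\tau\le|1-\zeta|\le\epsilon$, with $\omega$ large.

For the remaining $\zeta$, note that
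$$\|(P_\tau(\zeta)-P_\tau(\zeta_0))\varphi\|_X\le C|\zeta-\zeta_0|\big(\tau^{-1}\|\varphi\|_X+\|\varphi\|_D\big). \tag{7}$$
Thus the bound given by (R) at $\zeta_0$ extends to a neighbourhood that is independent of $\tau$. Compactness of $\{|\zeta|\le1,\ |1-\zeta|\ge\epsilon\}$ gives (6).

**Step 2: a summable kernel.** Write $P=P_\tau$ and
$$H(\zeta)=(1-\zeta)P(\zeta)^{-1}=\sum_{n\ge0}H_n\zeta^n,\qquad|\zeta|\le1-\omega\tau.$$
We claim that
$$\sum_{n=0}^N\|H_n\|_{\mathcal L(X,D)}\le C. \tag{8}$$

By (6), $P'P^{-1}$ and $P''P^{-1}$ have norm at most $C/|1-\zeta|$ in $\mathcal L(X)$. Differentiating the inverse gives $\|(P^{-1})^{(j)}\|_{\mathcal L(X,D)}\le C|1-\zeta|^{-j}$ for $j\le2$. Hence $H$ and $H'$ are bounded, and $\|H''(\zeta)\|\le C/|1-\zeta|$.

Assume $\omega\tau\le1/2$. For $2\le n\le N$, apply Cauchy's formula to $H''$ on the circle of radius $r=1-\max(\omega\tau,1/n)$. Since $r^{-n}\le e^{2\max(\omega T,1)}$,
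$$n(n-1)\|H_n\|\le C\int_{-\pi}^{\pi}\frac{d\theta}{|1-re^{i\theta}|}\le C\log(2n).$$
This proves (8).

**Step 3: the autonomous estimate.** Given $f_0,\dots,f_N\in X$, let $w$ vanish for $t\le0$ and solve $w'+Lw=f_n$ on each interval $(t_n,t_{n+1})$. Set
$$y_n=\frac1\tau\int_{t_n}^{t_{n+1}}w\,dt,\qquad g_n=\frac{y_n-w(t_{n+1})}\tau .$$
Both $\|g_n\|_X$ and $\|\partial y_n\|_X$ are at most $\tau^{-1}\int_{t_{n-1}}^{t_{n+1}}\|w'\|_X\,dt$. Hölder's inequality and (MR) therefore give
$$\|y\|_{E,N}+\|g\|_{X,N}\le C\|f\|_{X,N}.$$

Averaging the differential equation gives $\partial y+Ly=f+(1-S)g$. Write $\delta(\zeta)=(1-\zeta)+(1-\zeta)^2\psi(\zeta)$ with a polynomial $\psi$. Then
$$P(S)y=f+(1-S)\tilde g,\qquad \tilde g=g+\psi(S)\partial y+(1-S)^{k-1}Ky,$$
and $\|\tilde g\|_{X,N}\le C\|f\|_{X,N}$.

Hence $v=y-H(S)\tilde g$ solves $P(S)v=f$. It is the only solution, because $P(0)$ is bijective. By (8) and Young's inequality, $\|v\|_{D,N}\le C\|f\|_{X,N}$. The equation then bounds $\tau^{-1}\delta(S)v$. This bounds $\partial v$, since $(1-\zeta)/\delta(\zeta)$ has summable Taylor coefficients. Setting $f_j=0$ for $j>n$, we obtain
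$$\|v\|_{E,n}\le C\|P(S)v\|_{X,n}\qquad\text{for all sequences }v\text{ in }D\text{ and all }n\le N. \tag{9}$$

**Step 4: time dependence.** The closure of the range of $(A,K)$ is compact. Both (6) and (9) survive small perturbations of the pair, so they hold uniformly on this closure. Taking $\zeta=0$ in Step 1 gives the required bijectivity.

Fix a small $\epsilon>0$. Since $(A,K)$ has one-sided limits, there is a finite partition of $[0,T]$ such that $(A,K)$ oscillates by at most $\epsilon$ on each open subinterval. The indices $0,\dots,N$ therefore split into consecutive blocks with oscillation at most $\epsilon$, and the number of blocks is bounded independently of $\tau$.

Let $n$ lie in a block that starts at $n'+1$. Define the reflection $\tilde v$ by
$$\tilde v_j=v_j\quad(j\le n'),\qquad\tilde v_{n'+j}=v_{n'-j}\quad(j\ge0). \tag{10}$$
It satisfies $\|\tilde v\|_{E,N}\le2\|v\|_{E,n'}$, and it is zero for the first block. The sequence $w=v-\tilde v$ vanishes before the block. Applying (9) with a pair from the block gives
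$$\|w\|_{E,n}\le C\|\mathcal Pw\|_{X,n}+C\epsilon\|w\|_{D,n}.$$
For small $\epsilon$ the last term is absorbed, so $\|v\|_{E,n}\le C\|\mathcal Pv\|_{X,n}+C\|v\|_{E,n'}$. Induction over the blocks proves (2).

### Necessity

Let $A$ and $K$ be continuous and $\mathcal P$ stable. Fix $t_*$, and let $P_\tau$ and $L$ refer to the pair at $t_*$. Write $|\varphi|_\tau=\tau^{-1}\|\varphi\|_X+\|\varphi\|_D$.

**Condition (R).** We first show that, for each $\zeta\in\mathbb D^*$ and small $\tau$,
$$|\varphi|_\tau\le C_\zeta\|P_\tau(\zeta)\varphi\|_X. \tag{11}$$
For $\zeta=0$, apply (2) to a sequence whose only nonzero entry is $v_n=\varphi$, where $t_n=t_*+O(\tau)$. By continuity of $A$, this gives (11) and also the bijectivity of $P_\tau(0)$.

For $\zeta\ne0$, fix a large integer $\ell$. Choose $n_0\in[k,N-\ell]$ with $|t_{n_0}-t_*|\le(\ell+k)\tau$. Let $v$ vanish before $n_0$, and put
$$v_{n_0+j}=\zeta^{-j}\,(j/\ell)\,\varphi,\qquad0\le j\le\ell.$$
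Then, as $\tau\to0$,
$$\|\mathcal Pv_{n_0+j}\|_X\le|\zeta|^{-j}\Big(\|P_\tau(\zeta)\varphi\|_X+\big(C/\ell+o(1)\big)|\varphi|_\tau\Big).$$
For $j\geq1$ we have $\partial v_{n_0+j}=\tau^{-1}\zeta^{-j}\ell^{-1}((1-\zeta)j+\zeta)\varphi$. So for large $\ell$ and $j\ge\ell/2$,
$$\|\partial v_{n_0+j}\|_X+\|v_{n_0+j}\|_D\ge c_\zeta|\zeta|^{-j}|\varphi|_\tau,$$
with $c_\zeta>0$ independent of $\ell$. These indices carry at least half of $\sum_{j=0}^{\ell}|\zeta|^{-jp}$. Insert both bounds in (2). Taking first $\ell$ large and then $\tau$ small gives (11).

By (7) and compactness, (11) is uniform on the segment $[0,\zeta]$. The method of continuity then shows that $P_\tau(\zeta)$ is bijective. Every large real $s$ is within $1/T$ of some $N/T$, and the resulting perturbation is absorbed by $s\|\varphi\|_X$. This proves (R).

**Condition (MR).** Take a short closed interval in $[0,T]$ containing $t_*$. Let $w$ be smooth on it, with values in $D$, and zero near its left end. Apply (2) to the nodal values of $w$, extended by zero to the left, and let $\tau\to0$. If the interval is short enough, we may replace $L(t)$ by $L$ and absorb the difference. After a translation we obtain, on an interval $[0,a]$,
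$$\|w'\|_{L^p(X)}+\|w\|_{L^p(D)}\le C\|w'+Lw\|_{L^p(X)}. \tag{12}$$

Take $w=\chi(t)e^{\lambda t}\varphi$, where $\chi=0$ near $0$ and $\chi=1$ on $[a/2,a]$. For $\operatorname{Re}\lambda\ge0$ this gives
$$|\lambda|\|\varphi\|_X+\|\varphi\|_D\le C\big(\|(\lambda+L)\varphi\|_X+\|\varphi\|_X\big),$$
and hence (3) for large $|\lambda|$.

Choose a real $\zeta<1$ close to $1$. By (R), $\lambda+L+(1-\zeta)^kK$ is bijective for large $\lambda>0$. The method of continuity removes the small last term and then extends bijectivity to all large $\lambda$ in the half-plane. So $-L$ generates an analytic semigroup.

If $f$ is smooth and vanishes near $0$, the solution of $w'+Lw=f$, $w(0)=0$, is smooth with values in $D$ and vanishes near $0$. Thus (12) applies to it, and density gives (MR). ∎

## 4. Proof of Theorem 2

Given $v_0,\dots,v_n$, extend the sequence by reflection as in (10), interpolate linearly on $[-\tau,T]$, and rescale this interval to $[0,T]$. Then (W) gives
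$$\max_{j\le n}\|v_j\|_W\le C\|v\|_{E,n}. \tag{13}$$
Put $\dot e_j=\tau^{-1}\delta(S)e_j$ for $j\ge k$, and $\dot e_j=0$ for $j<k$.

**Lemma 6.** *Assume (W), and let $\mathcal P$ be stable. Suppose that $\mathcal Pe_j=f_j+\eta(S)R_j$ for $k\le j\le n$, where*
$$\|R_j\|_X\le2\lambda_0\|e_j\|_D+C_1\|e_j\|_W\qquad(j<n).$$
*Then $\max_{j\le n}\|e_j\|_W+\|e\|_{D,n}+\|\dot e\|_{X,n}\le C\varepsilon$. If all $e_i'$ vanish, then also $\|e\|_{E,n}\le C\varepsilon$.*

*Proof.* Extend $(e_i')_{i<k}$ to a sequence $z'$ by solving $\delta(S)z_j'=0$ for $j\ge k$. Zero-stability gives $\|z_j'\|_D\le C\varepsilon$. Extend $(e_i'')_{i<k}$ by zero to $z''$, so that $\|z''\|_{E,N}\le C\varepsilon$. Using (13) for $z''$, we see that $z=z'+z''$ satisfies the asserted bounds.

The sequence $w=e-z$ has zero starting values. By (W),
$$\|R_j\|_X\le3\lambda_0\|w_j\|_D+C\|w_j\|_X+C\|z_j\|_D.$$
The absolute values of the coefficients of $\eta$ sum to $2^k-1$. So (2) gives, for $i\le n$,
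$$\|w\|_{E,i}\le C\varepsilon+\tfrac12\|w\|_{D,i-1}+C\|w\|_{X,i-1}.$$
Since $\|w_j\|_X\le C\|w\|_{E,j}$, it follows that
$$\|w\|_{E,i}^p\le C\varepsilon^p+C\tau\sum_{j<i}\|w\|_{E,j}^p.$$
Gronwall's inequality gives $\|w\|_{E,n}\le C\varepsilon$, and (13) completes the proof. ∎

**(a)** We use the continuation argument of [AL]. Choose $r\in(0,r_0]$ with $\varpi(r)\le\lambda_0$. For small $\varepsilon$, (13) shows that the starting errors have $W$-norm at most $r$. If $\|e_j\|_W\le r$ for all $j<n$, then $e_n$ is defined and Lemma 6 applies. It gives $\|e_n\|_W\le C\varepsilon\le r$. Induction on $n$ proves (a).

**(b)** The errors satisfy (4) with
$$f_n=u'(t_n)-\tau^{-1}\delta(S)u(t_n)-(1-S)^kB(t_n,u(t_n)).$$
The BDF formula is exact on polynomials of degree $k$, and $(1-S)^k$ annihilates polynomials of degree less than $k$. Taylor's formula gives
$$\|f_n\|_X\le C\tau^{k-1}\int_{t_{n-k}}^{t_n}\Big(\|u^{(k+1)}\|_X+\big\|\tfrac{d^k}{dt^k}B(t,u(t))\big\|_X\Big)dt .$$
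Hence $\|f\|_{X,N}\le C\tau^k$, and (a) applies.

**(c)** Let $v$ have zero starting values, and fix $\tau$ and $n$. Choose $f_j$ for $j\le n$ so that $e=\epsilon v$ solves (4) up to index $n$, and put $f_j=0$ afterwards. Divide the assumed estimate by $\epsilon$ and let $\epsilon\to0$. By (B),
$$\|v\|_{E,n}\le C\|\mathcal Pv\|_{X,n}+C\|v\|_{W,n-1}.$$
As in Lemma 6, (W) and Gronwall's inequality remove the last term. ∎

## 5. Proof of Theorem 3

### (a) The frozen-coefficient condition

Assume (E1). For $(s,\xi')\ne0$, the polynomial $z\mapsto\det(s\lambda+Q^0(x,\xi'+z\nu))$ has degree $2mM$ and no real zeros. It is even when $\xi'=0$, and the parameter set is connected. So exactly $mM$ of its zeros lie in the upper half-plane, and the decaying solutions in (E2) form a space of dimension $mM$.

Thus (E2) is the Lopatinskii–Shapiro condition for Dirichlet data. If $M=1$, the decaying solutions satisfy a scalar differential equation of order $m$, so (E2) is automatic.

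We use the following case of [DHP, Theorem 8.2].

> Let $Q$ have continuous coefficients and be elliptic in all directions $|\arg\lambda|\le\phi$, where $0<\phi<\pi$. Then $Q:D\to X$ has the resolvent bound on every smaller closed sector. If $\phi>\pi/2$, then $Q$ has maximal $L^p$-regularity.

By homogeneity and compactness, the set of directions in which an operator is elliptic is open. Hence parabolicity gives (MR). Applying the quoted theorem to $\delta(\zeta)^{-1}(A(t)-\eta(\zeta)K(t))$ shows that (N) gives (R). Theorem 1 now yields stability.

For the converse, by Theorem 1 it suffices to show that the resolvent bound on the ray $(0,\infty)\lambda$ implies (E1) and (E2). We use the classical wave packet argument.

Suppose $(s\lambda+Q^0(x_0,\xi))v=0$ with $\xi\ne0$ and $v\ne0$. Let $\chi$ be a cutoff function equal to $1$ near $0$, and put
$$\varphi_h(x)=\chi\big((x-x_h)/\sqrt h\big)\,e^{i\xi\cdot x/h}\,v, \tag{14}$$
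where $x_h\to x_0$ is chosen so that the support lies in $\Omega$.

If instead (E1) holds and (E2) fails at $x_0$ with solution $v(y)$, flatten the boundary by coordinates $(x',y)$ centred at $x_0$ whose differential there is an isometry. Put
$$\varphi_h=\chi\big((x',y)/\sqrt h\big)\,e^{i\xi'\cdot x'/h}\,v(y/h).$$
Here $v$ and its derivatives decay exponentially.

In both cases $\varphi_h\in D$ and $\|\varphi_h\|_D\ge ch^{-2m}\|\varphi_h\|_X$. For any fixed $s_0$,
$$\big\|\big((s_0+sh^{-2m})\lambda+Q\big)\varphi_h\big\|_X=o\big(h^{-2m}\|\varphi_h\|_X\big)\qquad(h\to0).$$
Indeed, the frozen leading term vanishes, the coefficients vary by $o(1)$ on the support, and all other terms gain at least a factor $\sqrt h$. For large $s_0$ this contradicts (3).

### (b) Quasilinear systems

The first part of (W) follows from the compactness of $D\hookrightarrow W$. The second follows from the trace theorem [L, Chapter 1] and the embeddings
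$$(X,D)_{1-1/p,p}\hookrightarrow B^{2m(1-1/p)}_{q,p}(\Omega)\hookrightarrow C^{2m-1}(\bar\Omega).$$
The remainder is
$$R(t,\varphi)=\sum_{|\alpha|=2m}\big[b_\alpha(Ju+J\varphi)-b_\alpha(Ju)\big]\partial_x^\alpha(u+\varphi)+b_0(Ju+J\varphi)-b_0(Ju).$$
Its $X$-norm is at most $C\|\varphi\|_W(1+\|\varphi\|_D)$. So (B) holds with $\tilde\lambda=0$, and part (a) and Theorem 2 apply.

### (c) Fully nonlinear systems

The nonlinearity now requires pointwise control of derivatives of order $2m$, which (W) does not give. We obtain it from a second recursion whose kernel decays exponentially.

Fix $\epsilon\in(0,1)$. Parabolicity and (N) do not depend on $p$ or $q$. We may therefore increase $p$ and $q$ and decrease $\sigma$ until
$$1/p+\theta\le\epsilon,\qquad\theta:=(\sigma+d/q)/(2m).$$
Let $Y=C^\sigma(\bar\Omega)$ and $Z=C^{2m+\sigma}(\bar\Omega)\cap D$. We use three standard facts.

* Interpolation gives $\|\varphi\|_Y\le C\|\varphi\|_X^{1-\theta}\|\varphi\|_D^\theta$.
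* Taylor's formula gives $\|f_n\|_Y\le C\tau^k$ for the defects. For small $\|\varphi\|_Z$ it also gives
$$\|R(t,\varphi)\|_X\le C\|\varphi\|_Z\|\varphi\|_D,\qquad\|R(t,\varphi)\|_Y\le C\|\varphi\|_Z^2. \tag{15}$$
* If $Q$ has smooth coefficients and is elliptic in some direction, then $\varphi\in D$ and $Q\varphi\in Y$ imply $\varphi\in Z$. This is Schauder regularity [ADN].

**An auxiliary operator polynomial.** For small $h>0$ put $\varrho=1-\omega h$, with $\omega$ from (6), and define
$$Q_t(\zeta)=h^{-1}\delta(\varrho\zeta)+A(t)-\eta(\zeta)K(t),\qquad|\zeta|\le1.$$
This differs from the frozen operator $P_h(\varrho\zeta)$ by $O(h)$ in $\mathcal L(D,X)$. By (6), we can fix $h$, independent of $\tau$, so that every $Q_t(\zeta):D\to X$ is bijective.

Schauder regularity applies by (N) if $\zeta\neq1$, and by parabolicity if $\zeta=1$. Hence $Q_t(\zeta):Z\to Y$ is bijective too. By compactness, its inverse is holomorphic and bounded on a disc of radius greater than $1$, uniformly in $t$. Therefore
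$$Q_t(\zeta)^{-1}=\sum_{j\ge0}G_j(t)\zeta^j,\qquad\|G_j(t)\|_{\mathcal L(Y,Z)}\le C\beta^j,\quad\beta<1.$$

Given $e_0,\dots,e_n\in Z$, put $\mathcal E_n=\max_{j\le n}\|e_j\|_Z$ and
$$g_j=h^{-1}\delta(\varrho S)e_j+A(t_j)e_j-\eta(S)K(t_j)e_j.$$
The coefficients are smooth in time, so for $j\le i\le n$,
$$\|Q_{t_i}(S)e_j-g_j\|_Y\le C(i-j+k)\tau\,\mathcal E_n.$$
Insert this in the identity $e_i=\sum_{j\le i}G_{i-j}(t_i)\,Q_{t_i}(S)e_j$. We get $\mathcal E_n\le C\max_{j\le n}\|g_j\|_Y+C\tau\mathcal E_n$. For small $\tau$ it follows that
$$\mathcal E_n\le C\max_{j\le n}\|g_j\|_Y. \tag{16}$$

**Induction.** Let $r>0$ be small, and suppose that the errors of (1) satisfy $\mathcal E_{n-1}\le r$. This is true for $n=k$ and small $\tau$. Then $u_n$ is defined, and $e_n\in Z$ by Schauder regularity. By (15), Lemma 6 applies and gives
$$\max_{j\le n}\|e_j\|_W+\|e\|_{D,n}+\|\dot e\|_{X,n}\le C\tau^k. \tag{17}$$
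In particular, $\|\dot e_j\|_X\le C\tau^{k-1/p}$ and $\|\dot e_j\|_D\le C\tau^{k-1-1/p}$. Interpolation gives $\|\dot e_j\|_Y\le C\tau^{k-\epsilon}$.

For $j<k$ we have $\|g_j\|_Y\le C\tau^k$. For $k\le j\le n$, equation (4) reads
$$g_j=h^{-1}\delta(\varrho S)e_j-\dot e_j+f_j+\eta(S)R(t_j,e_j).$$
Since $W\hookrightarrow Y$, estimates (15)–(17) give
$$\mathcal E_n\le C\tau^{k-\epsilon}+Cr\,\mathcal E_n,$$
with $C$ independent of $r$. Fix $r$ with $Cr\le1/2$. Then $\mathcal E_n\le2C\tau^{k-\epsilon}\le r$ for small $\tau$. The induction reaches $n=N$ and proves both estimates. ∎

## 6. Proofs of the explicit conditions

### Proof of Theorem 4

Put $z=1-\zeta$ and $\gamma=1/\rho-1$. Then $A^0-\eta K^0=L^0(1+\gamma z^k)$. By Theorem 3(a), the equivalence in Theorem 4 reduces to the following lemma, in which $1/0=\infty$.

**Lemma 7.** *Let $\gamma\in\mathbb R$ and $\delta=\sum_{l=1}^kz^l/l$. The polynomials $\Phi_s(z)=s\delta+1+\gamma z^k$, $s\ge0$, are all free of zeros in $|z-1|\le1$ if and only if $-2^{-k}<\gamma<1/\mu_k$.*

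*Proof.* At a nonreal point of the circle $|z-1|=1$, put $r=|z|^2=z+\bar z\in(0,4)$ and
$$U_j=\frac{\operatorname{Im}z^j}{\operatorname{Im}z},\qquad I=\frac{\operatorname{Im}\delta}{\operatorname{Im}z}=\sum_{l=1}^k\frac{U_l}l,\qquad V=\frac{\operatorname{Im}(z^k\bar\delta)}{\operatorname{Im}z}=\sum_{l=1}^{k-1}\frac{r^lU_{k-l}}l .$$
From $U_0=0$, $U_1=1$ and $U_{j+1}=r(U_j-U_{j-1})$ we compute:

| $k$ | $U_k$ | $V$ | $I$ |
|---|---|---|---|
| 1 | $1$ | $0$ | $1$ |
| 2 | $r$ | $r$ | $1+\frac r2$ |
| 3 | $r(r-1)$ | $\frac32r^2$ | $1+\frac r6+\frac{r^2}3$ |
| 4 | $r^2(r-2)$ | $\frac{11}6r^3-r^2$ | $1+\frac r6-\frac{r^2}6+\frac{r^3}4$ |
| 5 | $r^2(r^2-3r+1)$ | $\frac{25}{12}r^4-\frac52r^3$ | $1+\frac r6+\frac{r^2}{30}-\frac{7r^3}{20}+\frac{r^4}5$ |
| 6 | $r^3(r-1)(r-3)$ | $\frac{137}{60}r^5-\frac{13}3r^4+r^3$ | $1+\frac r6+\frac{r^2}{30}+\frac{3r^3}{20}-\frac{7r^4}{15}+\frac{r^5}6$ |

For $k=6$ we have
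$$60I=(r-2)^2(10r^3+12r^2+17r+15)+7r^2+2r>0.$$
Thus $\mu_6=\max_{[1,3]}V/I$, and evaluation at $r=3$ gives $\mu_6\ge27=(2\cos(\pi/6))^6$.

Multiply the equation $\Phi_s(z)=0$ by $\bar\delta$ and by $\bar z^k$, and take imaginary parts. This gives
$$\gamma V=I,\qquad sV=-U_k. \tag{18}$$
If $V\ne0$, then $\delta$ and $z^k$ are linearly independent over $\mathbb R$, and (18) is equivalent to $\Phi_s(z)=0$.

*The case $s=0$.* Nonzero points of the disc satisfy $|z|\le2\cos(\arg z)$. So the positive values of $z^k$ on the disc fill $(0,2^k]$. There are no negative values for $k\le2$. For $k\ge3$ the negative values fill $[-(2\cos(\pi/k))^k,0)$. This proves necessity, except for the upper bound when $k=6$. It also shows that $\Phi_0$ has no zero when $\gamma$ lies in the stated interval.

*Necessity of the upper bound for $k=6$.* Let $\gamma\ge1/\mu_6$. Since $V(1)<0$, there is $r\in(1,3]$ with $V/I=1/\gamma$. Then (18) holds with $s=-U_6/V\ge0$, so $\Phi_s$ has a zero.

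*Sufficiency.* Let $\gamma$ lie in the interval. By the argument principle and continuity in $s$, it suffices to exclude zeros on the circle for $s>0$. At $z=0$ and $z=2$ we have $\Phi_s>0$. The polynomials $U_k$ and $V$ have no common zero in $(0,4)$. So at any other zero, (18) forces $U_kV<0$. There are two cases.

First let $V<0<U_k$. The table shows that $k\in\{5,6\}$ and $r<1$. There $I>1/2$ and $V\ge-13/3$. Hence $\gamma=I/V<-3/26<-2^{-k}$, a contradiction.

Now let $U_k<0<V$. Then $k\ge3$ and $r<r_k:=4\cos^2(\pi/k)$. We show that $V\le\mu_kI$, which gives the contradiction $\gamma\ge1/\mu_k$.

For $k=6$ we have $1<r<3$, and the inequality is the definition of $\mu_6$.

For $k=3,4,5$, the polynomial $\mu_kI-V$ is positive at $0$. It vanishes at $r_k$, because $z^k=-\mu_k$ there. For $k=3,4$ its coefficients change sign once, so by Descartes' rule $r_k$ is its only positive zero. For $k=5$ the rule allows at most two positive zeros, counted with multiplicity. The value at $r=3$ is $8.55\,\mu_5-101.25$, which is negative since $\mu_5=(11+5\sqrt5)/2<11.1$. So $r_5$ is the only zero in $(0,3)$. In each case $\mu_kI-V>0$ on $[0,r_k)$. ∎

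**Exponential growth.** Under the hypotheses of the last part of Theorem 4, the case $s=0$ above gives a point $(t_*,x_0,\xi)$ at which $A^0-\eta(\zeta)K^0$ has a zero with $0<|\zeta|<1$.

Let $a_n=A^0(t_n,x_0,\xi)$ and $b_n=K^0(t_n,x_0,\xi)$, and let $C_0(\tau)$ be the best constant in (2). Apply (2) to $v_n=y_n\varphi_h$, with scalars $y_n$ and $\varphi_h$ from (14). Letting $h\to0$ at fixed $\tau$ gives
$$\|y\|_{\mathbb C,n}\le C\,C_0(\tau)\,\|ay-\eta(S)(by)\|_{\mathbb C,n}. \tag{19}$$

The companion matrix $\Gamma$ of the recurrence $ay=\eta(S)(by)$, frozen at $t_*$, has spectral radius greater than $1$. Split $\mathbb C^k=E_+\oplus E_-$ into the spectral subspace for the eigenvalues of largest modulus and its spectral complement. Choose norms and numbers $1<\beta_1<\beta_2$ such that
$$|\Gamma w|\ge\beta_2|w|\ \text{ on }E_+,\qquad|\Gamma w|\le\beta_1|w|\ \text{ on }E_-.$$
Every matrix close to $\Gamma$ preserves the cone $|w_-|\le|w_+|$ and multiplies $|w_+|$ by at least $\beta_1$ on it. For small $\tau$, this applies to all the companion matrices on a fixed short time interval near $t_*$.

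Let $y$ vanish before this interval and at the starting indices. Let its next $k$ values form a fixed nonzero vector of $E_+$, and continue by the homogeneous recurrence. The residual in (19) is bounded and supported on $k$ indices, while $y$ grows to size at least $ce^{c/\tau}$. Hence $C_0(\tau)\ge ce^{c/\tau}$. ∎

### Proof of Theorem 5

Complexify $\mathbb C=\mathbb R^2$. After a unitary change of basis, multiplication by $c$ becomes $\mathbf c=\operatorname{diag}(c_+,c_-)$, with $c_+=c$ and $c_-=\bar c$. The norm of $G$ is unchanged, and $\kappa_k(\bar c)=\kappa_k(c)$.

Fix $(x,t)$ and $\zeta\in\mathbb D^*$. The distance $d_\pm$ from $c_\pm$ to the ray $-[0,\infty)\delta(\zeta)$ exceeds $|\eta(\zeta)||G|$. This follows from the hypothesis if $\eta(\zeta)\ne0$, and from $|\arg c|<\vartheta_k$ otherwise. Projecting $c_\pm$ onto the ray gives unimodular numbers $\omega_\pm$ with
$$\operatorname{Re}(\omega_\pm c_\pm)=d_\pm,\qquad\operatorname{Re}(\omega_\pm\delta(\zeta))\ge0.$$
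Put $\Theta=\operatorname{diag}(\omega_+,\omega_-)$. For $s\ge0$, $v\in\mathbb C^2$ and $w\in(\mathbb C^2)^d$,
$$\operatorname{Re}\Big[s\delta\,\langle\Theta v,v\rangle+\langle\Theta(\mathbf c+\eta G)w,w\rangle\Big]\ge\big(\min d_\pm-|\eta||G|\big)|w|^2 .$$
Taking $w=i\xi\otimes v$ proves (E1). For (E2), multiply the differential equation by $\Theta$, test with $v$, and integrate by parts. The inequality with $w=i\xi'\otimes v+\nu\otimes v'$ gives $v'=0$, so $v=0$. This proves (N).

Next, let $\zeta\to1$ along the unit circle and choose $s\geq0$ so that $s\delta(\zeta)\to-i\operatorname{Im}c$. This shows $\kappa_k(c)\le\operatorname{Re}c$, and therefore $|G|<\operatorname{Re}c$. The same argument, with $\Theta$ the identity, $\eta=1$, and $\delta$ replaced by any $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, proves parabolicity.

Finally, let $c$ be constant and $\kappa'>\kappa_k(c)$. Choose $s\ge0$ and $\zeta\in\mathbb D^*$ so that $\gamma=-(s\delta(\zeta)+c)/\eta(\zeta)$ has modulus less than $\kappa'$. For $g=\gamma\nabla u$, condition (E1) fails at $|\xi|=1$. By Theorem 3(a), the scheme is not stable. ∎
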